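\documentclass[11pt,oneside]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title{Relative Quasiconvexity using Geodesic Hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\dist}{\mathsf{dist}}
\DeclareMathOperator{\hull}{Hull}
\newcommand{\PP}{\mathbb P}

\begin{document}

\begin{abstract}
Mart\'inez-Pedroza and Wise defined relative quasiconvexity by means of actions on fine hyperbolic graphs. They proved that the definition does not depend on the graph, and that it agrees with Osin's definition for countable groups. We give short, self-contained proofs of both theorems. Each definition turns out to say that the union of the geodesics between points of an orbit is cocompact.
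\end{abstract}

\maketitle

\section{Introduction}

Relatively quasiconvex subgroups were studied by Osin~\cite{Os} in finitely generated relatively hyperbolic groups, and by Hruska~\cite{Hr} in countable ones. Mart\'inez-Pedroza and Wise~\cite{MW} then gave a definition in Bowditch's setting of fine hyperbolic graphs~\cite{Bo}. The purpose of this paper is to simplify the proofs of their two main theorems. We rely only on the definitions and on two textbook facts about hyperbolic spaces, which are stated where they are used.

Graphs may have loops and multiple edges. Paths are edge-paths, and a connected graph $K$ carries the path metric $d_K$ in which edges have length~$1$. An action on a graph is \emph{cocompact} if it has finitely many orbits of vertices and of edges. For a connected graph, it suffices to check this for the edges.

\begin{defn}[Fine Graph]
An embedded cycle is called a \emph{circuit}. A graph is \emph{fine} if, for every edge $e$ and every $n$, only finitely many circuits of length at most $n$ pass through $e$.
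\end{defn}

\begin{defn}[$(G,\PP)$-graph]
Let $\PP$ be a finite collection of pairwise non-conjugate subgroups of a group $G$. A \emph{$(G,\PP)$-graph} is a connected fine hyperbolic graph with a cocompact action of $G$, without inversions, such that edge stabilizers are finite, each $P\in\PP$ is the stabilizer of a vertex, and each infinite vertex stabilizer is conjugate to a member of $\PP$. If such a graph exists, then $G$ is \emph{hyperbolic relative to $\PP$}.
\end{defn}

We fix such a pair $(G,\PP)$ throughout. The group $G$ need not be countable.

\begin{defn}[(Q-0) Quasiconvexity in a Graph]
Let $G$ act on a connected graph $K$. A subgroup $H\le G$ satisfies \emph{(Q-0) in $K$} if it acts cocompactly on a non-empty connected subgraph $L\subset K$ for which the inclusion $(L,d_L)\to(K,d_K)$ is a quasi-isometric embedding. We say that $H$ satisfies \emph{(Q-0)} if it does so in some $(G,\PP)$-graph.
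\end{defn}

The first theorem is \cite[Thm.~1.4]{MW}.

\begin{thm}\label{thm:independence}
A subgroup that satisfies \textup{(Q-0)} in one $(G,\PP)$-graph satisfies it in all of them.
\end{thm}

Let $S$ be any \emph{finite relative generating set}, that is, a finite subset of $G$ such that $S\cup\bigcup_{P\in\PP}P$ generates $G$. Write $\overline\Gamma$ for the Cayley graph of $G$ with respect to this union.

\begin{defn}[(Q-1) Osin Quasiconvexity]
Suppose that $G$ is countable, and let $\dist$ be a left-invariant metric on $G$ that is \emph{proper}, meaning that its balls are finite. A subgroup $H\le G$ satisfies \emph{(Q-1)} if, for some $\sigma\ge0$, every vertex of every geodesic of $\overline\Gamma$ with endpoints in $H$ lies within $\dist$-distance $\sigma$ of $H$.
\end{defn}

The last assertion of the second theorem is \cite[Thm.~1.7]{MW}.

\begin{thm}\label{thm:equivalence}
A subgroup $H\le G$ satisfies \textup{(Q-0)} if and only if there is a finite set $B\subset G$ such that $HB$ contains every vertex of every geodesic of $\overline\Gamma$ with endpoints in $H$. In particular, if $G$ is countable, then \textup{(Q-0)} is equivalent to \textup{(Q-1)} for every choice of $S$ and $\dist$.
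\end{thm}

The two definitions are linked by the following criterion. For a set $V$ of vertices of a connected graph, let $\hull(V)$ be the union of $V$ and all geodesics with both endpoints in $V$.

\begin{thm}\label{thm:hull}
Let $x$ be any vertex of a $(G,\PP)$-graph $K$. A subgroup $H\le G$ satisfies \textup{(Q-0)} in $K$ if and only if it acts cocompactly on $\hull(Hx)$.
\end{thm}

In a suitably subdivided coned-off Cayley graph, (Q-1) says exactly that $\hull(H)$ is cocompact. So Theorem~\ref{thm:equivalence} is an instance of Theorem~\ref{thm:hull}.

Three parts of the argument in~\cite{MW} become unnecessary. There, independence is proved by embedding two fine graphs in a third and then equivariantly attaching and removing arcs. Here it is a \v Svarc--Milnor argument that uses neither fineness nor hyperbolicity. There, fellow traveling is proved by building a ladder-shaped disc diagram. Here we need one circuit, which is found by measuring distance from an endpoint. Finally, the subgraph $L$ is obtained there from relative finite generation of $H$, which rests on lemmas about bounded intersections and parabolic approximation. Here $L$ is the hull itself, and the intersections of $H$ with parabolic subgroups are never analysed.

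Several ingredients have precedents. A relative \v Svarc--Milnor lemma is due to Charney and Crisp~\cite[Thm.~5.1]{CC}. Proposition~\ref{prop:travel} is a version for edges of the fellow travel properties in \cite[Prop.~3.15]{Os} and \cite[Thm.~3.7]{MW}, and is in the spirit of Dahmani's cones~\cite{Da06}. The statement of Proposition~\ref{prop:X} goes back to~\cite{Da03,Hr}, and the invariance of fineness and quasi-isometry type is known more generally~\cite[Cor.~6.2]{AMP}. Our proof of fineness is close to Bowditch's arguments in~\cite[Prop.~2.1, Lem.~2.3]{Bo}. Gerasimov and Potyagailo~\cite{GP} use hulls in the ordinary Cayley graph to compare other notions of quasiconvexity. The condition involving $HB$ is due to Matsuda, Oguni and Yamagata~\cite{MOY}, who prove that it is equivalent to being relatively undistorted. They start from Osin's isoperimetric definition, and quote both a fellow travel theorem and the attachment lemmas of~\cite{MW}. Extensions of (Q-0) to other kinds of actions appear in~\cite{EGN,Wan}. None of these results is assumed below.

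\subsection*{Outline:}
Section~\ref{sec:independence} proves Theorem~\ref{thm:independence}. Section~\ref{sec:circuits} finds short circuits between a geodesic and a quasigeodesic, and deduces Theorem~\ref{thm:hull}. Section~\ref{sec:equivalence} shows that the subdivided coned-off Cayley graph is a $(G,\PP)$-graph, and deduces Theorem~\ref{thm:equivalence}.

\section{Independence of the Graph}\label{sec:independence}

In this section we express (Q-0) as an inequality between displacement functions, and we carry that inequality from one graph to another. Theorem~\ref{thm:independence} is restated in a more general form as Theorem~\ref{thm:change}.

\subsection{Displacement Functions}

When a group $H$ acts on a connected graph $L$ with a base vertex $x$, we put $|h|_L=d_L(x,hx)$. For functions $\varphi,\psi\colon H\to[0,\infty)$, we write $\varphi\preceq\psi$ if $\varphi\le C\psi+C$ for some constant $C$. Moving the base vertex changes $|\cdot|_L$ by a bounded amount, so it does not affect this relation.

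\begin{lem}[One Orbit Suffices]\label{lem:orbit}
Let $H$ act on a connected graph $K$, and cocompactly on a non-empty connected subgraph $L$. Then $L$ is quasi-isometrically embedded if and only if $|\cdot|_L\preceq|\cdot|_K$ on $H$.
\end{lem}
\begin{proof}
Take the base vertex $x$ in $L$. The inequality says that $d_L$ is bounded by an affine function of $d_K$ on $Hx$. Such a bound extends to $L$, because $d_K\le d_L$ and every point of $L$ is within bounded $d_L$-distance of $Hx$.
\end{proof}

\begin{lem}[Transfer]\label{lem:transfer}
Let $H$ act on non-empty connected graphs $L$ and $K'$, cocompactly on $L$. Suppose that the stabilizer $H_v$ of each vertex $v$ of $L$ has a finite orbit of vertices in $K'$. Then every vertex $x'$ of $K'$ lies in a connected $H$-cocompact subgraph $L'\subset K'$ with $|\cdot|_{L'}\preceq|\cdot|_L$.
\end{lem}
\begin{proof}
Choose a finite subgraph $F\subset L$ that contains the base vertex $x$ and satisfies $HF=L$. Let $T=\{t\in H: tF\cap F\ne\emptyset\}$. This is the set of elements carrying some vertex of $F$ to a vertex of $F$, so it is a finite union of cosets $t_iH_{v_i}$. For each $i$, choose a finite $H_{v_i}$-orbit $O_i$ of vertices of $K'$. Let $J\subset K'$ be a finite connected subgraph containing $x'$ and all the sets $O_i$ and $t_iO_i$. If $t\in t_iH_{v_i}$, then $tO_i=t_iO_i$ lies in $tJ\cap J$. Therefore, for $g,h\in H$,
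\[ gF\cap hF\neq\emptyset \quad\Longrightarrow\quad gJ\cap hJ\ne\emptyset. \]

Put $L'=HJ$. Given $h\in H$, cover the $n=|h|_L$ edges of a geodesic from $x$ to $hx$, in order, by translates $h_1F,\dots,h_nF$. Set $h_0=1$ and $h_{n+1}=h$. Each $h_jF$ meets $h_{j+1}F$, so each $h_jJ$ meets $h_{j+1}J$. Hence $x'$ is joined to $hx'$ in $L'$ by a path of length at most $(n+2)\operatorname{diam}(J,d_J)$. This shows that $L'$ is connected, and it gives the inequality.
\end{proof}

\begin{rem}
The chain $h_0,\dots,h_{n+1}$ also shows that $T$ generates $H$. Taking $H=G$ and $L$ a $(G,\PP)$-graph, we see that finite relative generating sets exist.
\end{rem}

\subsection{Changing the Graph}

Call a non-empty connected graph with a cocompact $G$-action \emph{admissible} if each member of $\PP$ fixes a vertex, and each infinite vertex stabilizer is conjugate to a member of $\PP$. Every $(G,\PP)$-graph is admissible.

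\begin{thm}[Independence]\label{thm:change}
Any two admissible graphs $K$ and $K'$ are quasi-isometric. If $H\le G$ satisfies \textup{(Q-0)} in $K$, then it satisfies \textup{(Q-0)} in $K'$, and the subgraph of $K'$ can be chosen to contain any given vertex.
\end{thm}
\begin{proof}
Each vertex stabilizer of $K$ is finite or fixes a vertex of $K'$. In either case, it and its subgroups have finite orbits in $K'$. Lemma~\ref{lem:transfer} applied to the actions of $G$ on $K$ and $K'$ gives $|\cdot|_{K'}\preceq|\cdot|_K$ on $G$, and by symmetry $|\cdot|_K\preceq|\cdot|_{K'}$. As $G$-orbits are coarsely dense in both graphs, $K$ and $K'$ are quasi-isometric.

Now let $L\subset K$ be as in (Q-0). Lemma~\ref{lem:transfer} applied to the actions of $H$ on $L$ and $K'$ gives a connected $H$-cocompact subgraph $L'\subset K'$ through the given vertex. On $H$ we have
\[ |\cdot|_{L'}\ \preceq\ |\cdot|_L\ \preceq\ |\cdot|_K\ \preceq\ |\cdot|_{K'}, \]
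where the middle inequality is Lemma~\ref{lem:orbit}. By the same lemma, $L'$ is quasi-isometrically embedded.
\end{proof}

\section{Short Circuits between Quasigeodesics}\label{sec:circuits}

In this section we show that each edge of a geodesic lies on a fellow traveling quasigeodesic or shares a short circuit with it. Together with fineness, this proves Theorem~\ref{thm:hull}.

\begin{defn}[$C_n(e)$]
For an edge $e$ of a graph, let $C_n(e)$ consist of $e$ and all edges of circuits of length at most $n$ through $e$.
\end{defn}

Note that $e'\in C_n(e)$ if and only if $e\in C_n(e')$, and that $C_n(e)$ is finite when the graph is fine.

\begin{lem}[Bypass]\label{lem:bypass}
Let $U$ and $W$ be disjoint connected subgraphs joined by an edge $e$, and let $\eta$ be a path from $U$ to $W$. If $U\cup\eta\cup W$ has fewer than $n$ edges, then $\eta$ has an edge in $C_n(e)$.
\end{lem}
\begin{proof}
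We may assume that $\eta$ does not traverse $e$. The connected graph $U\cup\eta\cup W$ then contains the endpoints of $e$, but not $e$. An embedded path in it between these endpoints forms with $e$ a circuit of length at most $n$. This path uses an edge of $\eta$, since $U$ and $W$ are disjoint.
\end{proof}

\begin{cor}[Finite Cuts]\label{cor:cut}
Let $u\neq v$ be vertices of a connected fine graph $K$, and let $m\ge0$. There is a finite set of edges such that every path of length at most $m$ from $u$ to $v$ traverses one of them.
\end{cor}
\begin{proof}
Let $e$ be the first edge of a geodesic from $u$ to $v$, let $W$ be the rest of this geodesic, and let $U=\{u\}$. By Lemma~\ref{lem:bypass}, we can take the set $C_n(e)$ with $n=m+d_K(u,v)$.
\end{proof}

A path is a \emph{$\lambda$-quasigeodesic} if the length of each subpath is at most $\lambda$ times the distance between its endpoints. We use the stability of quasigeodesics~\cite[Thm.~III.H.1.7]{BH} in the following form. For a hyperbolic graph and $\lambda\ge1$, there is an integer $r$ such that each vertex of a geodesic is within distance $r$ of a vertex of any $\lambda$-quasigeodesic with the same endpoints.

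\begin{prop}[Fellow Traveling of Edges]\label{prop:travel}
For each hyperbolic graph $K$ and each integer $\lambda\ge1$, there is an $n$ with the following property. If $e$ is an edge of a geodesic $\gamma$, and $\eta$ is a $\lambda$-quasigeodesic with the same endpoints as $\gamma$, then $\eta$ has an edge in $C_n(e)$.
\end{prop}
\begin{proof}
Take $r$ as above. Let $p_0,\dots,p_m$ be the vertices of $\gamma$, with $e$ joining $p_i$ to $p_{i+1}$. Put
\[ a=p_{\max\{0,\,i-r\}},\qquad b=p_{\min\{m,\,i+1+r\}}, \]
and let $\alpha$ and $\beta$ be shortest paths from $a$ and $b$ to $\eta$. They have length at most $r$. Moreover, $\alpha$ is trivial if $a=p_0$, and $\beta$ is trivial if $b=p_m$. Let
\[ U=\alpha\cup\gamma[a,p_i],\qquad W=\gamma[p_{i+1},b]\cup\beta. \]
Every vertex of $U$ is at distance at most $i$ from $p_0$, and every vertex of $W$ is at distance at least $i+1$ from $p_0$. So $U$ and $W$ are disjoint.

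Each of $U$ and $W$ is connected and has at most $2r$ edges. The endpoints of $\alpha$ and $\beta$ on $\eta$ are at distance at most $4r+1$, so the subpath of $\eta$ between them has length at most $\lambda(4r+1)$. Lemma~\ref{lem:bypass} applies to this subpath with $n=(\lambda+1)(4r+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hull}]
The subgraph $Y=\hull(Hx)$ is connected and $H$-invariant, and $d_Y(x,hx)=d_K(x,hx)$ for all $h\in H$. If $Y$ is $H$-cocompact, then Lemma~\ref{lem:orbit} shows that $H$ satisfies (Q-0) in $K$.

Conversely, let $L\subset K$ be as in (Q-0). By Theorem~\ref{thm:change} with $K'=K$, we may assume that $x\in L$. Distinct vertices are at distance at least $1$, so there is an integer $\lambda$ with $d_L\le\lambda d_K$ on the vertices of $L$. Geodesics of $L$ are therefore $\lambda$-quasigeodesics of $K$. Take $n$ from Proposition~\ref{prop:travel}. Any edge $e$ of $Y$ lies on a geodesic of $K$ with endpoints in $Hx\subset L$. Comparing it with a geodesic of $L$, we find an edge $e'$ of $L$ with $e\in C_n(e')$. Thus, if $e_1,\dots,e_k$ represent the $H$-orbits of edges of $L$, then every edge of $Y$ has an $H$-translate in the finite set $C_n(e_1)\cup\dots\cup C_n(e_k)$.
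\end{proof}

\section{Equivalence with Osin Quasiconvexity}\label{sec:equivalence}

In this section we prove Theorem~\ref{thm:equivalence}. The first part constructs a $(G,\PP)$-graph whose geodesics match those of $\overline\Gamma$. The second part applies Theorem~\ref{thm:hull} to it.

\subsection{The Subdivided Coned-off Cayley Graph}

The following is Farb's coned-off Cayley graph~\cite{Fa} with its $S$-edges subdivided.

\begin{defn}[The Graph $X$]
The vertex set of $X$ is
\[ G\ \sqcup\ (G\times S)\ \sqcup\ \bigsqcup_{P\in\PP}G/P. \]
Each vertex $(g,s)$ is joined by one edge to $g$ and by another to $gs$. Each \emph{cone-vertex} $gP$ is joined by an edge to every element of the coset $gP$.
\end{defn}

Every edge of $X$ has exactly one endpoint in $G$, and only cone-vertices can have infinite valence. The group $G$ acts cocompactly and without inversions on $X$, and it acts freely on the edges and on the non-cone vertices.

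Two distinct elements of $G$ are adjacent in $\overline\Gamma$ precisely when they have a common neighbor in $X$. Hence $X$ is connected, and so admissible, and
\begin{equation}\label{eq:double}
 d_X(g,g')=2\,d_{\overline\Gamma}(g,g')\qquad\text{for all } g,g'\in G.
\end{equation}

\begin{prop}\label{prop:X}
The graph $X$ is a $(G,\PP)$-graph.
\end{prop}
\begin{proof}
Let $K$ be a $(G,\PP)$-graph. By Theorem~\ref{thm:change}, $X$ is quasi-isometric to $K$. A geodesic space quasi-isometric to a hyperbolic geodesic space is hyperbolic~\cite[Thm.~III.H.1.9]{BH}, so only the fineness of $X$ remains to be proved.

\emph{Mapping $X$ to $K$.} Choose a vertex $x$ of $K$ and, for each $P\in\PP$, a vertex $v_P$ with stabilizer $P$. Define $f(g)=f(g,s)=gx$ and $f(gP)=gv_P$. Since $G$ acts freely and with finitely many orbits on the edges of $X$, we can extend $f$ to an equivariant map $X\to K$ sending edges to paths of length at most some $D$. This map has two properties.
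\begin{itemize}
\item[(a)] It is injective on cone-vertices. Indeed, if $gv_P=g'v_{P'}$, then $P$ and $P'$ are conjugate, so $P=P'$ and $g^{-1}g'\in P$.
\item[(b)] Each edge $e$ of $K$ lies in the images of only finitely many edges of $X$. Indeed, edge stabilizers in $K$ are finite, so a given path in $K$ contains $g^{-1}e$ for only finitely many $g\in G$. Apply this to the images of orbit representatives for the edges of $X$.
\end{itemize}

\emph{Counting embedded paths.} We prove by induction on $m$ that any two vertices $u,v$ of $X$ are joined by only finitely many embedded paths of length at most $m$. This implies fineness, since deleting an edge from a circuit leaves an embedded path between the endpoints of that edge.

The claim is trivial if $m=0$ or $u=v$. Otherwise it suffices to find a finite set $E$ of edges such that each of these paths traverses an edge of $E$. For then each path consists of an edge of $E$ and two shorter embedded paths joining its endpoints to $u$ and $v$, and by induction there are finitely many choices for these.

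If $u$ or $v$ has finite valence, let $E$ be the set of edges at that vertex. If not, then both are cone-vertices, and $f(u)\ne f(v)$ by~(a). Our paths map to paths of length at most $Dm$ from $f(u)$ to $f(v)$. By Corollary~\ref{cor:cut}, each image traverses an edge from a fixed finite set $E'$. Let $E$ consist of the edges of $X$ whose images traverse an edge of $E'$. This set is finite by~(b).
\end{proof}

\subsection{The Equivalence (Q-0) $\Leftrightarrow$ (Q-1)}

\begin{proof}[Proof of Theorem~\ref{thm:equivalence}]
Let $Y=\hull(H)\subset X$ be the hull of the $H$-orbit of the vertex $1$. By Proposition~\ref{prop:X} and Theorems~\ref{thm:independence} and~\ref{thm:hull}, the subgroup $H$ satisfies (Q-0) if and only if $Y$ is $H$-cocompact.

Every edge of $Y$ has an endpoint in $Y\cap G$, and the vertices in $G$ have finite valence. So $Y$ is $H$-cocompact if and only if $Y\cap G$ consists of finitely many $H$-orbits, that is, $Y\cap G\subset HB$ for some finite $B\subset G$. In any connected graph, a vertex $p$ lies on a geodesic from $h$ to $h'$ exactly when $d(h,p)+d(p,h')=d(h,h')$. By~\eqref{eq:double}, $Y\cap G$ is therefore the set of vertices on geodesics of $\overline\Gamma$ with endpoints in $H$. This proves the first assertion.

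Finally, let $\dist$ be a proper left-invariant metric on $G$. The closed $\sigma$-neighborhood of $H$ is $HB_\sigma$, where $B_\sigma$ is the closed ball of radius $\sigma$ about $1$. Each $B_\sigma$ is finite, and each finite set lies in some $B_\sigma$. Hence the condition just obtained is equivalent to (Q-1).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMP}
S.~Arora and E.~Mart\'inez-Pedroza.
\newblock Topological groups with a compact open subgroup, relative hyperbolicity and coherence.
\newblock arXiv:2206.07141.

\bibitem{Bo}
B.~H. Bowditch.
\newblock Relatively hyperbolic groups.
\newblock {\em Internat. J. Algebra Comput.}, 22(3):1250016, 2012.

\bibitem{BH}
M.~R. Bridson and A.~Haefliger.
\newblock {\em Metric spaces of non-positive curvature}.
\newblock Grundlehren Math. Wiss. 319, Springer-Verlag, Berlin, 1999.

\bibitem{CC}
R.~Charney and J.~Crisp.
\newblock Relative hyperbolicity and Artin groups.
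\newblock {\em Geom. Dedicata}, 129:1--13, 2007.

\bibitem{Da03}
F.~Dahmani.
\newblock Les groupes relativement hyperboliques et leurs bords.
\newblock PhD thesis, Univ. Louis Pasteur, Strasbourg, 2003.

\bibitem{Da06}
F.~Dahmani.
\newblock Accidental parabolics and relatively hyperbolic groups.
\newblock {\em Israel J. Math.}, 153:93--127, 2006.

\bibitem{EGN}
E.~Einstein, D.~Groves, and T.~Ng.
\newblock Separation and relative quasiconvexity criteria for relatively geometric actions.
\newblock {\em Groups Geom. Dyn.}, 18:649--676, 2024.

\bibitem{Fa}
B.~Farb.
\newblock Relatively hyperbolic groups.
\newblock {\em Geom. Funct. Anal.}, 8(5):810--840, 1998.

\bibitem{GP}
V.~Gerasimov and L.~Potyagailo.
\newblock Quasiconvexity in the relatively hyperbolic groups.
\newblock arXiv:1103.1211.

\bibitem{Hr}
G.~C. Hruska.
\newblock Relative hyperbolicity and relative quasiconvexity for countable groups.
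\newblock {\em Algebr. Geom. Topol.}, 10(3):1807--1856, 2010.

\bibitem{MW}
E.~Mart\'inez-Pedroza and D.~T. Wise.
\newblock Relative quasiconvexity using fine hyperbolic graphs.
\newblock {\em Algebr. Geom. Topol.}, 11(1):477--501, 2011. arXiv:1009.3532.

\bibitem{MOY}
Y.~Matsuda, S.~Oguni, and S.~Yamagata.
\newblock Notes on relatively hyperbolic groups and relatively quasiconvex subgroups.
\newblock arXiv:1301.3201.

\bibitem{Os}
D.~V. Osin.
\newblock Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems.
\newblock {\em Mem. Amer. Math. Soc.}, 179(843), 2006.

\bibitem{Wan}
P.~Wan.
\newblock A notion of quasiconvex subgroups in acylindrically hyperbolic groups.
\newblock arXiv:2509.20532.

\end{thebibliography}

\end{document}
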